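\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{assp}{Assumption}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbf{R}}
\def\e{\mathrm{e}}
\def\tr{\operatorname{tr}}
\def\Nc{\mathcal{N}}
\def\Bc{\mathcal{B}}
\def\op{o_{\P}(1)}
\def\Op{O_{\P}(1)}
\def\cvd{\stackrel{D}{\longrightarrow}}

\title[The ESP estimator without exponential moments]{The Empirical Saddlepoint Estimator\\ without Exponential Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The empirical saddlepoint (ESP) estimator of Holcblat and Sowell is known to be consistent and asymptotically normal when the moment function has exponential moments. We prove asymptotic normality from a finite variance at the true parameter, integrable envelopes and a convex hull condition. Stationary ergodic data and over-identified moment conditions are allowed. We also find the exact integrability that consistency requires in the just-identified case. With one parameter, a first moment is enough. With two or more, the threshold is $x\ln x/\ln\ln x$, and below it the ESP estimator can be inconsistent although the MM (method of moments) estimator is consistent. The convex hull condition cannot be dropped. A trimmed ESP estimator, however, is consistent and asymptotically normal under the classical MM conditions alone.
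\end{abstract}

\maketitle

\section{Introduction}

Saddlepoint approximations \cite{Dan,Fie} are built from a moment generating function. Their empirical versions \cite{DH,RW} use the sample moment generating function, which is finite whatever the tails of the data. Holcblat and Sowell \cite{HS19,HS22} turn the empirical saddlepoint (ESP) approximation $\hat f_T$ into the point estimator
\[
\hat\theta_T\in\arg\max_{\theta\in\Theta}\hat f_T(\theta)
\]
of a parameter $\theta_0\in\Theta\subset\R^d$ defined by $\E[\psi(X_1,\theta_0)]=0_{m\times1}$. This ESP estimator shrinks the method of moments (MM) estimator toward values of low estimated variance, and it is markedly more stable in their simulations.

Their main theorem states that $\hat\theta_T$ exists, is strongly consistent and is asymptotically normal.\footnote{We quote assumptions and numbering from the preprint \cite{HS19}.} It concerns i.i.d.\ data and $d=m$. It assumes uniform exponential moments of $\psi$, a solution of the population tilting equation and an invertible tilted Jacobian at every $\theta$, and three derivatives. The MM estimator needs none of this. The gap matters in practice: the model that Holcblat and Sowell simulate has no such exponential moments, and they take their results as a sign that the assumption can be relaxed.

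In the present paper, we ask whether the ESP estimator works whenever the MM estimator does. We give three answers.

Firstly, it nearly does. We add two conditions to the classical MM assumptions: zero is interior to the convex hull of the support of $\psi(X_1,\theta)$ for each $\theta$, and the Jacobian has an integrable envelope on all of $\Theta$. The conclusions of the theorem of Holcblat and Sowell then hold with one derivative and a finite variance at $\theta_0$ (Theorem \ref{T:main}). Asymptotic normality extends to dependent data and to $d<m$.

Secondly, the unqualified statement is false (Theorem \ref{T:sharp}). Neither additional condition can be dropped. Moreover, while first moments make the MM estimator consistent, they do so for the just-identified ESP estimator only when $m=1$. For $m\geqslant2$, the exact requirement on the envelope of $\psi$ is a moment of order $x\ln x/\ln\ln x$.

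Thirdly, the statement becomes true if the maximization ignores parameter values that call for extreme tilting (Theorem \ref{T:trim}). We also compute the limit of the shrinkage and extend the tests of Holcblat and Sowell (Theorems \ref{T:shrink} and \ref{T:tests}).

The existing proof identifies a limit of the objective function that is uniquely maximized at $\theta_0$. With heavy tails, the population objective function can be constant, so we rely on finite-sample inequalities instead. Section \ref{S:lit} relates our results and methods to earlier work.

\section{Finite-sample analysis}

This section recalls the ESP approximation, and then shows that the size of its first factor controls the tilted weights.

\subsection{The ESP approximation}
Write $\psi_t(\theta):=\psi(X_t,\theta)$, $\dot\psi_t:=\partial\psi_t/\partial\theta'$ and $\bar\psi_T:=\frac1T\sum_{t=1}^T\psi_t$, and let $|\cdot|$ be the Euclidean norm of a vector or matrix. Put
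\[
\Theta_T:=\Big\{\theta\in\Theta:\ \max_{t\leqslant T}v'\psi_t(\theta)>0\text{ for all }v\neq0\Big\}.
\]
This is the relatively open set on which zero is interior to the convex hull of the $\psi_t(\theta)$. For $\theta\in\Theta_T$, the function $\tau\mapsto\sum_t\e^{\tau'\psi_t(\theta)}$ is strictly convex and coercive. Its minimizer $\tau_T(\theta)$ is the unique solution of the tilting equation $\sum_t\e^{\tau'\psi_t(\theta)}\psi_t(\theta)=0$, and it is continuously differentiable by the implicit function theorem. Omitting the argument $\theta$, define
\begin{gather*}
D_T:=-T\ln\Big[\frac1T\sum_{t=1}^T\e^{\tau_T'\psi_t}\Big]\geqslant0,\qquad n_t:=\e^{\tau_T'\psi_t+D_T/T},\\
J_T:=\frac1T\sum_{t=1}^Tn_t\dot\psi_t,\qquad V_T:=\frac1T\sum_{t=1}^Tn_t\psi_t\psi_t'.
\end{gather*}
The $n_t/T$ are the tilted weights: $\sum_tn_t=T$ and $\sum_tn_t\psi_t=0$. The ESP approximation is
\begin{equation}\label{E:esp}
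\hat f_T(\theta):=\Big(\frac T{2\pi}\Big)^{d/2}\e^{\ell_T(\theta)},\qquad \ell_T:=-D_T+\frac12\ln\det\big(J_T'V_T^{-1}J_T\big),
\end{equation}
with $\ln0=-\infty$. Outside $\Theta_T$, either the tilting equation has no solution or $V_T$ is singular, and we set $\hat f_T=0$.

For $d=m$, \eqref{E:esp} is the formula of Ronchetti and Welsh \cite{RW} used in \cite{HS19}. For $d<m$, we use it as an objective function and make no claim that it approximates a density. As in \cite{HS19}, $\e^{-D_T}$ is the \emph{ET (exponential tilting) term} and the determinant is the \emph{variance term}.

\subsection{The cost of tilting}
Let $\phi(x):=x\ln x-x+1$ and $\kappa(D):=2\sqrt D+D$.

\begin{prop}[Entropy bounds]\label{P:ent}
For every sample and every $\theta\in\Theta_T$,
\begin{enumerate}
\item[(i)] $D_T=\sum_t\phi(n_t)$, and $D_T\leqslant\sum_tT\nu_t\ln(T\nu_t)\leqslant T\ln T$ for every probability vector $\nu$ such that $\sum_t\nu_t\psi_t=0$;
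\item[(ii)] $\max_tn_t\leqslant2(1+D_T)$ and $\sum_t(n_t-1)^2\leqslant\kappa(D_T)^2$;
\item[(iii)] $|J_T|\leqslant2(1+D_T)\frac1T\sum_t|\dot\psi_t|$ and $|\bar\psi_T|\leqslant\kappa(D_T)\frac1T\big(\sum_t|\psi_t|^2\big)^{1/2}$.
\end{enumerate}
\end{prop}

Part (iii) explains why first moments go so far. Tilting costs $D_T$ in the log-ESP, but it can gain only a multiple of $\ln(1+D_T)$ through the Jacobian. If $V_T$ is bounded below, the maximizer therefore has a small $D_T$. The second inequality then makes it nearly solve the empirical moment conditions, because $\frac1T(\sum_t|\psi_t|^2)^{1/2}$ tends to zero as soon as $\psi$ has an integrable envelope.

\section{Asymptotic properties}

The assumptions are stated in Appendix \ref{A:ass} and the proofs are in Appendix \ref{A:proofs}. Assumption \ref{As:mm} collects the classical MM conditions, with first moments only. Assumption \ref{As:esp} consists of the convex hull condition and the global envelope for the Jacobian. Assumption \ref{As:clt} asks for a finite $V:=\E[\psi_1(\theta_0)\psi_1(\theta_0)']$ and for $\sqrt T\bar\psi_T(\theta_0)\cvd N(0,S)$. We write
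\[
G:=\E[\dot\psi_1(\theta_0)],\qquad \Sigma:=(G'V^{-1}G)^{-1},\qquad H:=\Sigma G'V^{-1}.
\]

\subsection{Existence, consistency and asymptotic normality}
Put $L(x):=\ln x/\ln\ln x$ for $x\geqslant\e^\e$ and $L(x):=\e$ for $0\leqslant x<\e^\e$, so that $L$ is nondecreasing. Put $\Phi(x):=xL(x)$.

\begin{theorem}[Existence, consistency and asymptotic normality]\label{T:main}
Under Assumptions \ref{As:mm} and \ref{As:esp}, an ESP estimator $\hat\theta_T$ exists $\P$-a.s.\ for $T$ large enough, and any such estimator has the following properties.
\begin{enumerate}
\item[(i)] If $d=m$, then $\hat\theta_T\to\theta_0$ $\P$-a.s.\ in each of these cases:
\begin{enumerate}
\item[(a)] $m=1$;
\item[(b)] $\E\,\Phi(\sup_{\theta\in\Theta}|\psi_1(\theta)|)<\infty$;
\item[(c)] the data are i.i.d.\ and $\E|\psi_1(\theta_0)|^2<\infty$.
\end{enumerate}
\item[(ii)] Under the additional Assumption \ref{As:clt}, for any $d\leqslant m$,
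\begin{equation}\label{E:lin}
\sqrt T(\hat\theta_T-\theta_0)=-H\sqrt T\bar\psi_T(\theta_0)+\op\cvd N(0,HSH').
\end{equation}
For i.i.d.\ data, the limit is $N(0,\Sigma)$.
\end{enumerate}
\end{theorem}

Assumption 1 of \cite{HS19}, which is used there for consistency only, implies Assumptions \ref{As:mm}--\ref{As:clt} (Appendix \ref{A:disc}). Hence Theorem \ref{T:main} contains Theorem 1 of \cite{HS19} and shows that their Assumption 2 is not needed for it. For $d<m$ and i.i.d.\ data, $\Sigma$ is the variance of efficient GMM (generalized MM).

\subsection{Sharpness}

\begin{theorem}[Sharpness of the conditions]\label{T:sharp}\leavevmode
\begin{enumerate}
\item[(i)] Let $m\geqslant2$, and let $\Psi:[0,\infty)\to[0,\infty)$ be nondecreasing with $\liminf_{x\to\infty}\Psi(x)/\Phi(x)=0$. There is a model with $d=m$, i.i.d.\ data and $\psi$ affine in $\theta$ that satisfies Assumptions \ref{As:mm} and \ref{As:esp} and
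\[
\E\,\Psi\big(\sup\nolimits_\Theta|\psi_1|\big)+\E\,\Psi\big(\sup\nolimits_\Theta|\dot\psi_1|\big)<\infty,
\]
and in which $\hat\theta_T$ is not even weakly consistent. More precisely, along a deterministic sequence $T_k\to\infty$, $|\hat\theta_{T_k}-\theta_0|>1/2$ $\P$-a.s.\ for $k$ large enough.
\item[(ii)] Let Assumption \ref{As:mm} hold with $d=m$ and $\Theta$ connected. Suppose that, for each $\theta$, every convex combination of the matrices $\partial\psi(x,\theta)/\partial\theta'$, as $x$ varies, is invertible. If Assumption \ref{As:esp}(a) fails, then $\sup_\Theta\hat f_T=\infty$ $\P$-a.s.\ for $T$ large enough, so that no ESP estimator exists.
\item[(iii)] There is a model with $d=m=1$, i.i.d.\ data and bounded $\psi$ that satisfies Assumptions \ref{As:mm}, \ref{As:esp}(a) and \ref{As:clt}, and in which $\hat\theta_T-\theta_0>1/2$ $\P$-a.s.\ for $T$ large enough.
\end{enumerate}
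\end{theorem}

Fix $d=m\geqslant2$. By Theorems \ref{T:main}(i)(b) and \ref{T:sharp}(i), the condition $\E\,\Psi(\sup_\Theta|\psi_1|)<\infty$ guarantees consistency under Assumptions \ref{As:mm} and \ref{As:esp} \emph{if and only if} $\liminf\Psi/\Phi>0$. The threshold has a simple source. Multiplying one weight by $N$ costs about $N\ln N$, and with infinite variance the variance term can repay a multiple of $\ln T$. The two balance when $N$ is of order $L(T)$.

In the class of part (ii), the convex hull condition is necessary and sufficient for existence. This class includes the classical moment functions $\psi=g(x)-h(\theta)$ with $\partial h/\partial\theta'$ invertible. In particular, setting $\hat f_T$ to zero outside $\Theta_T$, as suggested in \cite[Appendix C.1]{HS19}, does not by itself rescue the estimator.

\subsection{The trimmed ESP estimator}
In all three failures, the ESP approximation is large at points where the ET term is small. Fix any $K>0$. The \emph{trimmed ESP estimator} $\hat\theta^K_T$ maximizes $\hat f_T$ over
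\[
\Theta^K_T:=\big\{\theta\in\Theta_T:\ D_T(\theta)\leqslant\inf\nolimits_{\Theta_T}D_T+K\big\},
\]
the set on which the ET term is at least $\e^{-K}$ times its supremum.

\begin{theorem}[Classical conditions suffice after trimming]\label{T:trim}
Let Assumption \ref{As:mm} hold.
\begin{enumerate}
\item[(i)] If $d=m$, then $\P$-a.s.\ $\hat\theta^K_T$ exists for $T$ large enough and converges to $\theta_0$.
\item[(ii)] Under the additional Assumption \ref{As:clt}, for any $d\leqslant m$, $\hat\theta^K_T$ exists w.p.a.1 (with probability approaching one) and satisfies \eqref{E:lin}. If Assumption \ref{As:esp} also holds, then w.p.a.1 $\hat\theta^K_T$ maximizes $\hat f_T$ over all of $\Theta$.
\end{enumerate}
\end{theorem}

Thus trimming asymptotically changes nothing when Theorem \ref{T:main}(ii) applies.

\subsection{More on shrinkage and inference}
With two derivatives and a third moment (Assumption \ref{As:two}), we can measure the shrinkage. Let $\theta^*_T$ be the MM estimator, which solves $\bar\psi_T(\theta)=0$. Write $\partial_j:=\partial/\partial\theta_j$, and let $e_j$ be the $j$th unit vector.

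\begin{theorem}[Limit of the shrinkage]\label{T:shrink}
Under Assumptions \ref{As:mm}--\ref{As:two} with $d=m$, $T(\hat\theta_T-\theta^*_T)\to\Sigma\gamma$ in probability. Here, with all functions evaluated at $\theta_0$ and $s_j:=-\psi_1'V^{-1}Ge_j$,
\[
\gamma_j:=\tr\big\{G^{-1}\E[\partial_j\dot\psi_1+s_j\dot\psi_1]\big\}-\tfrac12\tr\big\{V^{-1}\E[\partial_j(\psi_1\psi_1')+s_j\psi_1\psi_1']\big\}.
\]
\end{theorem}

Next, consider the hypothesis $r(\theta_0)=0_{q\times1}$. Here $r$ is continuously differentiable and $R(\theta):=\partial r/\partial\theta'$ has rank $q$ at $\theta_0$. Let $\check\theta_T$ maximize $\hat f_T$ subject to $r(\theta)=0$, and let $\hat\Sigma$ and $\hat V$ be consistent for $\Sigma$ and $V$. The four statistics of \cite{HS19} are
\begin{align*}
\mathrm{Wald}_T&:=Tr(\hat\theta_T)'[R(\hat\theta_T)\hat\Sigma R(\hat\theta_T)']^{-1}r(\hat\theta_T),&\mathrm{ALR}_T&:=2[\ell_T(\hat\theta_T)-\ell_T(\check\theta_T)],\\
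\mathrm{LM}_T&:=T^{-1}\nabla\ell_T(\check\theta_T)'\hat\Sigma\nabla\ell_T(\check\theta_T),&\mathrm{ET}_T&:=T\tau_T(\check\theta_T)'\hat V\tau_T(\check\theta_T).
\end{align*}

\begin{theorem}[Tests]\label{T:tests}
Let Assumptions \ref{As:mm}--\ref{As:clt} hold with $S=V$, and let $r(\theta_0)=0$. Then $\mathrm{Wald}_T$ and $\mathrm{ALR}_T$ converge in distribution to $\chi^2_q$. If $d=m$, so does $\mathrm{ET}_T$, and so does $\mathrm{LM}_T$ under the additional Assumption \ref{As:two}.
\end{theorem}

\section{Examples}

We check the assumptions in two examples with i.i.d.\ data.

\subsection{The mean}
Let $\psi=X-\theta$, with $\Theta$ a compact interval that has $\E X$ in its interior. If $X$ has a Student distribution, then $\inf_\tau\E\,\e^{\tau(X-\theta)}=1$ for every $\theta$, so the population ET term carries no information about $\theta_0$. Nevertheless, $\hat\theta_T$ is strongly consistent with more than one degree of freedom, and asymptotically normal with more than two.

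For any distribution that satisfies Assumption \ref{As:esp}(a) and has a third moment, Theorem \ref{T:shrink} gives
\[
T(\hat\theta_T-\bar X_T)\to-\frac{\E(X-\E X)^3}{2\operatorname{Var}X}\quad\text{in probability}.
\]
By contrast, if $X$ is uniform on $[-1,1]=\Theta$, then Theorem \ref{T:sharp}(ii) applies and only the trimmed estimator is available.

\subsection{The Hall and Horowitz model}
The simulations of \cite{HS19} use the following version of the model of \cite{HH}:
\[
\psi=(U-1)\,(1,Y)',\qquad U:=\exp\{\mu-\beta(X+Y)+3Y\},
\]
where $X$ and $Y$ are independent $N(0,0.16)$. We have $\E U=\exp\{\mu+0.08[\beta^2+(3-\beta)^2]\}$ and $\E[YU]=0.16(3-\beta)\E U$. Hence $(\beta,\mu)=(3,-0.72)$ is the only solution of the moment conditions, and $\det G=0.16$. On compact sets, $\psi$ and its first two derivatives are bounded by $C\e^{C(|X|+|Y|)}$, which has moments of all orders.

For the convex hull condition, note that $v'\psi=(U-1)(v_1+v_2Y)$. If $\beta\neq0$, then $U-1$ takes both signs conditionally on $Y$, so the condition holds. If $\beta=0$, it fails for $v=-(\mu,3)'$. Therefore Theorems \ref{T:main}, \ref{T:shrink} and \ref{T:tests} apply to any compact $\Theta$ that has $\theta_0$ in its interior and avoids the line $\beta=0$. Theorem \ref{T:trim} applies whether or not $\Theta$ meets that line.

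\section{Connection to the literature and further research directions}\label{S:lit}

The closest work is \cite{HS19,HS22}, to which the estimator, its shrinkage interpretation and the four tests are due. Its assumptions come from the entropy literature \cite{KS,Sch}. Earlier, Sowell \cite{Sow} applied an ESP estimator to two-step GMM and calculated a higher-order bias. Our over-identified objective function works directly with the original moment conditions. Its penalty is of the Jeffreys type used by Firth \cite{Fir} for likelihoods.

For estimators without a variance term, polynomial moments are known to suffice. Newey and Smith \cite{NS} treat generalized empirical likelihood, including ET, when the envelope of $\psi$ has a moment of order above two. Liang and Chen \cite{LC} prove global consistency of empirical likelihood under third moments, and they allow noncompact parameter spaces. These results do not control the tilted determinant in \eqref{E:esp}. Fasiolo et al.\ \cite{FWHB} modify the ESP approximation because it exists only inside the convex hull of the data.

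Several of our tools are borrowed. The half-space argument and the bound on the largest observation follow Owen \cite{Owen}. Deducing that $\bar\psi_T$ is small from a bound on the criterion is the strategy of \cite{NS}. The convexity argument in Lemma \ref{L:loc} is that of Pollard \cite{Pol}. Proposition \ref{P:ent} rests on the standard variational description of exponential tilting and the standard comparison of the Kullback--Leibler and Hellinger divergences. To our knowledge, its use to control the variance term is new, as are the threshold $\Phi$ and the counterexamples.

Three questions remain. For $d<m$, we prove convergence in probability but not almost sure convergence. The convex hull condition is shown to be necessary only in the class of Theorem \ref{T:sharp}(ii). Finally, some global condition on the Jacobian is needed, but we do not claim that Assumption \ref{As:esp}(b) is the weakest one.

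\appendix

\section{Definitions and assumptions}\label{A:ass}

\begin{defn}[Estimators]
An ESP estimator is a measurable maximizer of $\hat f_T$ over $\Theta$. A trimmed ESP estimator is a measurable maximizer of $\hat f_T$ over $\Theta^K_T$. Both are defined arbitrarily when there is no maximizer.
\end{defn}

In the proofs, existence reduces to maximizing a function that is measurable in the data and continuous in $\theta$ over a measurable compact set. A measurable maximizer then exists \cite[Theorem 18.19]{AB}.

\begin{assp}[Classical conditions]\label{As:mm}
\textbf{(a)} $(X_t)_{t\geqslant1}$ is strictly stationary and ergodic on a complete probability space.
\textbf{(b)} $\Theta\subset\R^d$ is compact and $d\leqslant m$. The function $\psi(x,\theta)\in\R^m$ is measurable in $x$, and $\P$-a.s.\ $\psi_1$ is continuously differentiable on an open set containing $\Theta$.
\textbf{(c)} $\E\sup_\Theta|\psi_1|<\infty$, and $\E\psi_1(\theta)=0$ has a unique solution $\theta_0$ in $\Theta$, which is interior.
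\textbf{(d)} $\E\sup_{\Nc}|\dot\psi_1|<\infty$ for a closed ball $\Nc\subset\Theta$ of positive radius centered at $\theta_0$, and $G$ has rank $d$.
\textbf{(e)} $\P(v'\psi_1(\theta_0)\neq0)>0$ for all $v\neq0$.
\end{assp}

\begin{assp}[For the global maximizer]\label{As:esp}
\textbf{(a)} $\P(v'\psi_1(\theta)>0)>0$ for all $\theta\in\Theta$ and all $v\neq0$.
\textbf{(b)} $\E\sup_\Theta|\dot\psi_1|<\infty$.
\end{assp}

\begin{assp}[For asymptotic normality]\label{As:clt}
$\E|\psi_1(\theta_0)|^2<\infty$, and $\sqrt T\bar\psi_T(\theta_0)\cvd N(0,S)$ for some matrix $S$.
\end{assp}

For i.i.d.\ data, the second part follows from the first, with $S=V$. By Assumption \ref{As:mm}(e), $V$ is positive definite.

\begin{assp}[For the second order]\label{As:two}
$\P$-a.s.\ $\psi_1$ is twice continuously differentiable on $\Nc$, and $\E\sup_{\Nc}\big(|\psi_1|^3+|\dot\psi_1|^2+\sum_j|\partial_j\dot\psi_1|\big)<\infty$.
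\end{assp}

\section{Proofs}\label{A:proofs}

We use two standard consequences of the ergodic theorem.

The first is the uniform law of large numbers (ULLN) \cite{Rao}. Let $g(x,u)$ be measurable in $x$ and a.s.\ continuous in $u$ on a compact set, with $\E\sup_u|g(X_1,u)|<\infty$. Then $\E g(X_1,u)$ is continuous in $u$, and $\frac1T\sum_tg(X_t,u)$ converges to it uniformly, a.s. In particular, under Assumption \ref{As:mm}, a.s.,
\begin{equation}\label{E:id}
\text{every sequence $(\theta_T)$ in $\Theta$ with }\bar\psi_T(\theta_T)\to0\text{ converges to }\theta_0.
\end{equation}

The second concerns $y_t=y(X_t)\geqslant0$ with $\E y_1<\infty$. Since the averages converge, $y_T/T\to0$, and so a.s.
\begin{equation}\label{E:max}
\max_{t\leqslant T}y_t=o(T),\qquad\sum_{t\leqslant T}y_t^2=o(T^2),\qquad\lim_{\Lambda\to\infty}\limsup_{T\to\infty}\frac1T\sum_{t\leqslant T}y_t1_{\{y_t>\Lambda\}}=0.
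\end{equation}
Put $a_t:=\sup_\Theta|\psi_t|$, $b_t:=\sup_{\Nc}|\dot\psi_t|$ and $\rho_T:=\frac1T[\sum_t(a_t^2+b_t^2)]^{1/2}$. By \eqref{E:max}, $\rho_T\to0$ a.s.\ under Assumption \ref{As:mm}.

Below, ``eventually'' means $\P$-a.s.\ for $T$ large enough. The letter $C$ denotes finite constants that depend on neither $T$ nor $\theta$.

\subsection{Proof of Proposition \ref{P:ent}}
\emph{(i)} Since $\ln n_t=\tau_T'\psi_t+D_T/T$, any $\nu$ as in the statement satisfies $\sum_t\nu_t\ln n_t=D_T/T$. The choice $\nu_t=n_t/T$ gives $D_T=\sum_tn_t\ln n_t=\sum_t\phi(n_t)$. For a general $\nu$, nonnegativity of the Kullback--Leibler divergence gives
\[
0\leqslant\sum_t\nu_t\ln(T\nu_t/n_t)=\sum_t\nu_t\ln(T\nu_t)-D_T/T.
\]
The last bound follows from $\nu_t\leqslant1$.

\emph{(ii)} We have $\phi(x)-(\sqrt x-1)^2=2\sqrt x\,\phi(\sqrt x)\geqslant0$. Hence $\sum_t(\sqrt{n_t}-1)^2\leqslant D_T$. It follows that $n_t\leqslant(1+\sqrt{D_T})^2\leqslant2(1+D_T)$, and that
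\[
\sum_t(n_t-1)^2=\sum_t(\sqrt{n_t}+1)^2(\sqrt{n_t}-1)^2\leqslant(2+\sqrt{D_T})^2D_T.
\]

\emph{(iii)} The first bound follows from (ii). For the second, write $\bar\psi_T=\frac1T\sum_t(1-n_t)\psi_t$ and apply the Cauchy--Schwarz inequality and (ii).\qed

\subsection{Proof of Theorem \ref{T:main}(i): Existence and consistency}

\begin{proof}[Core of the proof]
By Lemma \ref{L:var} below, eventually $\Theta_T=\Theta$. Then $\hat f_T$ is continuous on a compact set, so $\hat\theta_T$ exists. The same lemma gives $\det(J_T'V_T^{-1}J_T)\leqslant(|J_T|^2/c)^d$. By Proposition \ref{P:ent}(iii) and Assumption \ref{As:esp}(b), eventually
\begin{equation}\label{E:up}
\ell_T\leqslant-D_T+d\ln(1+D_T)+C\leqslant-D_T/2+C'\qquad\text{on }\Theta.
\end{equation}

\emph{Step 1: The entropy at $\hat\theta_T$ is logarithmic.} Let $d=m$, and let $\theta^*_T$ be the root of Lemma \ref{L:ball}. At this point $\tau_T=0$, $D_T=0$ and $n_t=1$. Hence $J_T(\theta^*_T)\to G$ by the ULLN, and $\tr V_T(\theta^*_T)\leqslant T\rho_T^2=o(T)$. Therefore, eventually,
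\begin{equation}\label{E:low}
\ell_T(\hat\theta_T)\geqslant\ell_T(\theta^*_T)=\ln|\det G|+o(1)-\tfrac12\ln\det V_T(\theta^*_T)\geqslant-\tfrac m2\ln T.
\end{equation}
From now on, quantities without an argument are evaluated at $\hat\theta_T$. By \eqref{E:up} and \eqref{E:low}, eventually $D_T\leqslant2m\ln T$. Proposition \ref{P:ent}(ii) then gives
\begin{equation}\label{E:tv}
\frac1T\sum_t|n_t-1|\leqslant\frac{\kappa(D_T)}{\sqrt T}=O\Big(\frac{\ln T}{\sqrt T}\Big).
\end{equation}

\emph{Step 2: Only increased weights matter.} For any $\Lambda>0$,
\[
\frac1T\sum_t(1-n_t)_+a_t\leqslant\frac\Lambda T\sum_t|n_t-1|+\frac1T\sum_ta_t1_{\{a_t>\Lambda\}}.
\]
By \eqref{E:tv} and \eqref{E:max}, the left side tends to zero a.s. Since $\bar\psi_T=\frac1T\sum_t(1-n_t)\psi_t$, by \eqref{E:id} it remains to show that
\[
W_T:=\frac1T\sum_t(n_t-1)_+|\psi_t|\to0\quad\text{a.s.}
\]

\emph{Step 3: Case (b).} We have $\phi(n_t)\leqslant D_T\leqslant2m\ln T$. The function $\phi$ increases on $[1,\infty)$, and $\phi(3mL(T))\sim3m\ln T$. Hence, eventually, $\max_tn_t\leqslant3mL(T)$. If $a_t>T^{1/4}$ and $T$ is large, then $L(T)\leqslant4L(T^{1/4})\leqslant4L(a_t)$. Thus
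\[
W_T\leqslant\frac{T^{1/4}}T\sum_t|n_t-1|+\frac{12m}T\sum_t\Phi(a_t)1_{\{a_t>T^{1/4}\}}.
\]
The first term tends to zero by \eqref{E:tv}, and the second by \eqref{E:max} applied to $\Phi(a_t)$.

\emph{Step 4: Cases (a) and (c).} In both cases, $\det V_T(\theta^*_T)=o(T)$ a.s. In case (a), this was shown in Step 1. In case (c), the law of the iterated logarithm and Lemma \ref{L:ball}(iii) give $T|\theta^*_T-\theta_0|^2=O(\ln\ln T)$ a.s., so
\[
\tr V_T(\theta^*_T)\leqslant\frac2T\sum_t|\psi_t(\theta_0)|^2+2T|\theta^*_T-\theta_0|^2\rho_T^2=O(\ln\ln T).
\]
By \eqref{E:low}, in both cases,
\begin{equation}\label{E:half}
\ell_T(\hat\theta_T)+\tfrac12\ln T\to\infty\quad\text{a.s.}
\end{equation}
The Cauchy--Schwarz inequality over the indices with $n_t>1$ gives
\[
W_T\leqslant\frac{\kappa(D_T)}T\Big(\sum_tn_t|\psi_t|^2\Big)^{1/2}\leqslant2(1+D_T)\Big(\frac{\tr V_T}T\Big)^{1/2}.
\]
By Lemma \ref{L:var}, $\det V_T\geqslant c^{m-1}\tr(V_T)/m$. Combine these two bounds with Proposition \ref{P:ent}(iii). Eventually, whenever $W_T>0$,
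\[
\ell_T(\hat\theta_T)+\tfrac12\ln T\leqslant-D_T+(m+1)\ln(1+D_T)-\ln W_T+C\leqslant C'-\ln W_T.
\]
Now \eqref{E:half} forces $W_T\to0$.
\end{proof}

\begin{lem}[The tilted variance is bounded below]\label{L:var}
Under Assumptions \ref{As:mm} and \ref{As:esp}(a), there are constants $c>0$ and $C_\tau<\infty$ such that, eventually, $\Theta_T=\Theta$ and, on all of $\Theta$, $|\tau_T|\leqslant C_\tau$ and every eigenvalue of $V_T$ is at least $c$.
\end{lem}

\begin{proof}
The function $\zeta(\theta,v):=\E\min\{1,(v'\psi_1(\theta))_+\}$ is continuous and positive on the compact set $\Theta\times\{|v|=1\}$. It is therefore at least $3\eta$ for some $\eta>0$. By the ULLN, eventually,
\begin{equation}\label{E:hull}
\frac1T\sum_t\min\{1,(v'\psi_t(\theta))_+\}\geqslant2\eta\qquad\text{for all }\theta\in\Theta,\ |v|=1.
\end{equation}
Hence $\Theta_T=\Theta$. Since $\e^x\geqslant x_+$, we have $1\geqslant\frac1T\sum_t\e^{\tau_T'\psi_t}\geqslant2\eta|\tau_T|$, so we can take $C_\tau:=1/(2\eta)$.

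Choose $\Lambda$ with $\P(a_1>\Lambda)<\eta$. Eventually, at most a fraction $\eta$ of the observations have $a_t>\Lambda$. By \eqref{E:hull} and Jensen's inequality, $\frac1T\sum_t(v'\psi_t)^21_{\{a_t\leqslant\Lambda\}}\geqslant\eta^2$. When $a_t\leqslant\Lambda$, we have $n_t\geqslant\e^{\tau_T'\psi_t}\geqslant\e^{-C_\tau\Lambda}$. Thus $v'V_Tv\geqslant\eta^2\e^{-C_\tau\Lambda}=:c$.
\end{proof}

\begin{lem}[A ball around $\theta_0$]\label{L:ball}
Let Assumption \ref{As:mm} hold, and let $\sigma$ be the smallest singular value of $G$. There is a closed ball $\Bc\subset\Nc$ of positive radius, centered at $\theta_0$, such that
\begin{enumerate}
\item[(i)] Assumptions \ref{As:mm} and \ref{As:esp} hold with $\Bc$ in place of $\Theta$ and $\Nc$, so that eventually $\Bc\subset\Theta_T$;
\item[(ii)] eventually, $|\bar\psi_T(\theta)-\bar\psi_T(\theta_0)|\geqslant\frac\sigma2|\theta-\theta_0|$ on $\Bc$;
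\item[(iii)] if $d=m$, eventually $\bar\psi_T$ has a unique zero $\theta^*_T$ in $\Bc$, and $|\theta^*_T-\theta_0|\leqslant\frac2\sigma|\bar\psi_T(\theta_0)|\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $|v|=1$, the variable $v'\psi_1(\theta_0)$ has mean zero and is not a.s.\ zero, so $\zeta(\theta_0,v)>0$. By continuity and compactness of the sphere, $\zeta>0$ on $\Bc\times\{|v|=1\}$ for a small ball $\Bc$. With Lemma \ref{L:var}, this proves (i).

Shrink $\Bc$ so that $|\E\dot\psi_1-G|\leqslant\sigma/4$ on it. Eventually $|\frac1T\sum_t\dot\psi_t-G|\leqslant\sigma/2$ on $\Bc$, and integration along a segment gives (ii). If $d=m$, the same bound shows that $\theta\mapsto\theta-G^{-1}\bar\psi_T(\theta)$ is a contraction of ratio $1/2$. It eventually maps $\Bc$ into itself, because $\bar\psi_T(\theta_0)\to0$. Its fixed point is $\theta^*_T$, and (ii) gives the bound.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}(ii): Asymptotic normality}
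Define
\[
\Nc_T(\Lambda):=\{\theta:|\theta-\theta_0|\leqslant\Lambda/\sqrt T\},\qquad Z_T(\theta):=\sqrt T[\bar\psi_T(\theta_0)+G(\theta-\theta_0)].
\]

\begin{proof}[Core of the proof]
By Lemma \ref{L:loc} below, $\ell_T(\theta_0)=\Op$. Since $\ell_T(\hat\theta_T)\geqslant\ell_T(\theta_0)$, inequality \eqref{E:up} gives $D_T(\hat\theta_T)=\Op$. Lemma \ref{L:rate} then yields $\hat\theta_T-\theta_0=O_\P(T^{-1/2})$.

Put $\tilde\theta_T:=\theta_0-H\bar\psi_T(\theta_0)=\theta_0+O_\P(T^{-1/2})$. We have $G'V^{-1}Z_T(\tilde\theta_T)=0$. Hence, by Lemma \ref{L:loc}, uniformly on each $\Nc_T(\Lambda)$,
\begin{equation}\label{E:quad}
\ell_T(\theta)-\ell_T(\tilde\theta_T)=-\tfrac T2(\theta-\tilde\theta_T)'\Sigma^{-1}(\theta-\tilde\theta_T)+\op.
\end{equation}
At $\theta=\hat\theta_T$, the left side is nonnegative w.p.a.1. Thus $\sqrt T(\hat\theta_T-\tilde\theta_T)=\op$, which is \eqref{E:lin}. If $S=V$, then $HSH'=\Sigma$.
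\end{proof}

\begin{lem}[Sets of bounded entropy]\label{L:rate}
For fixed $K>0$, let $\delta_T:=\sup\{|\theta-\theta_0|:\theta\in\Theta_T,\ D_T(\theta)\leqslant K\}$, with $\sup\emptyset=0$. Under Assumption \ref{As:mm}, $\delta_T\to0$ a.s. Under the additional Assumption \ref{As:clt}, $\delta_T=O_\P(T^{-1/2})$.
\end{lem}

\begin{proof}
On this set, $|\bar\psi_T|\leqslant\kappa(K)\rho_T$ by Proposition \ref{P:ent}(iii). So $\delta_T\to0$ by \eqref{E:id}, and the set eventually lies in $\Bc$. There, $|\psi_t(\theta)|\leqslant|\psi_t(\theta_0)|+b_t|\theta-\theta_0|$. Lemma \ref{L:ball}(ii) and Proposition \ref{P:ent}(iii) give
\[
\frac\sigma2\delta_T\leqslant|\bar\psi_T(\theta_0)|+\frac{\kappa(K)}T\Big(\sum_t|\psi_t(\theta_0)|^2\Big)^{1/2}+\kappa(K)\rho_T\delta_T.
\]
Under Assumption \ref{As:clt}, the first two terms on the right are $O_\P(T^{-1/2})$. The last one is eventually at most $\sigma\delta_T/4$.
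\end{proof}

\begin{lem}[Local expansions]\label{L:loc}
Under Assumptions \ref{As:mm} and \ref{As:clt}, for each $\Lambda$, uniformly on $\Nc_T(\Lambda)$,
\begin{gather*}
\sqrt T\tau_T=-V^{-1}Z_T+\op,\qquad D_T=\tfrac12Z_T'V^{-1}Z_T+\op,\qquad\max_t|n_t-1|=\op,\\
J_T=G+\op,\qquad V_T=V+\op,\qquad\ell_T+D_T=-\tfrac12\ln\det\Sigma+\op.
\end{gather*}
\end{lem}

\begin{proof}
All statements in this proof are uniform on $\Nc_T(\Lambda)$, which eventually lies in $\Bc\subset\Theta_T$. We have $|\psi_t(\theta)-\psi_t(\theta_0)|\leqslant\Lambda b_t/\sqrt T$. By \eqref{E:max}, applied to $|\psi_t(\theta_0)|^2$ and to $b_t$, a.s.
\[
\max_t|\psi_t(\theta)|=o(\sqrt T),\qquad\frac1T\sum_t|\psi_t(\theta)-\psi_t(\theta_0)|^2\leqslant\Lambda^2\rho_T^2\to0.
\]
Hence $\frac1T\sum_t\psi_t\psi_t'\to V$. The ULLN gives $\frac1T\sum_t\dot\psi_t\to G$, and therefore $\sqrt T\bar\psi_T=Z_T+o(1)$. Since $|\e^x-1-x-x^2/2|\leqslant|x|^3$ for $|x|\leqslant1$, it follows that, uniformly for $s$ in bounded sets, a.s.
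\[
Q_T(s):=\sum_t\big(\e^{s'\psi_t/\sqrt T}-1\big)=s'Z_T+\tfrac12s'Vs+o(1).
\]
The quadratic is minimized at $s^*:=-V^{-1}Z_T=\Op$. For each $\delta>0$, w.p.a.1 $Q_T$ exceeds $Q_T(s^*)$ on the whole sphere $|s-s^*|=\delta$. Since $Q_T$ is convex, its minimizer $\sqrt T\tau_T$ lies inside that sphere. This proves the first expansion, and it gives $\min Q_T=-\frac12Z_T'V^{-1}Z_T+\op$.

The second expansion follows from $D_T=-T\ln(1+\min Q_T/T)$. Next, $\max_t|\ln n_t|\leqslant|\tau_T|\max_t|\psi_t|+D_T/T=\op$. Thus the weights do not affect the limits of $J_T$ and $V_T$, and the remaining claims follow.
\end{proof}

\subsection{Proof of Theorem \ref{T:sharp}: Sharpness}

\begin{proof}[Proof of (i)]
\emph{The model.} Choose $x_k\uparrow\infty$ such that
\[
x_k\geqslant16\sqrt m,\qquad L_k:=L(x_k)\geqslant k^4,\qquad\Psi(x_k)\leqslant k^{-4}\Phi(x_k).
\]
Put $M_k:=x_k/3$, $T_k:=\lceil x_kL_k/k\rceil$ and $p_k:=k/T_k$. Then $p_k\leqslant k^2/\Phi(x_k)$, so $p_kx_k\leqslant k^{-2}$, $p_k\Psi(x_k)\leqslant k^{-2}$ and $4\sum_kp_k<1$. Also $x_k\leqslant T_k\leqslant x_k\ln x_k+1$, so $M_k=T_k^{1-o(1)}$.

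Let $(A,B)$ take each of the four values $(\pm M_k,0)$ and $(0,\pm M_k)$ with probability $p_k$, for $k\geqslant1$, and the value $(0,0)$ otherwise. Let $\xi$ be uniform on $\{-2,2\}^m$ and independent of $(A,B)$. On $\Theta:=[-1,1]^m$, define
\[
\psi:=\xi-\theta+Ae_1+(1-\theta^{(1)})Be_2,\qquad\text{so that}\quad\dot\psi=-I-Be_2e_1',
\]
where superscripts denote coordinates. We have $|\xi-\theta|\leqslant3\sqrt m$. At the four values of index $k$, both $\sup_\Theta|\psi|$ and $|\dot\psi|$ are at most $x_k$. Thus both envelopes have a finite first moment and a finite $\Psi$-moment. By symmetry, $\E\psi=-\theta$, so $\theta_0=0$ and $G=-I$. The event $(A,B)=(0,0)$ gives Assumptions \ref{As:mm}(e) and \ref{As:esp}(a). Hence Assumptions \ref{As:mm} and \ref{As:esp} hold. Since $J_T$ is triangular with diagonal entries $-1$,
\[
\ell_T=-D_T-\tfrac12\ln\det V_T.
\]

Take $T=T_k$. Each of the four values of index $k$ is absent from the sample with probability $(1-p_k)^{T_k}\leqslant\e^{-k}$. By the Borel--Cantelli lemma, a.s.\ all four are present for $k$ large. We work on this event and on that of Lemma \ref{L:var}.

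\emph{A distant point with a large ESP value.} Let $Y_t:=\xi_t+A_te_1$, with sample mean $\bar Y\to0$ a.s. Choose an index $i$ with $A_i=M_k$, and put
\[
\lambda:=\frac{1-\bar Y^{(1)}}{Y_i^{(1)}-\bar Y^{(1)}}\sim\frac1{M_k},\qquad\nu_t:=\frac{1-\lambda}T+\lambda1_{\{t=i\}},\qquad\theta^\dagger:=\sum_t\nu_tY_t.
\]
The first coordinate of $\theta^\dagger$ is $1$ and the others tend to zero, so $\theta^\dagger\in\Theta$ for $k$ large. Moreover, $\psi_t(\theta^\dagger)=Y_t-\theta^\dagger$, so $\sum_t\nu_t\psi_t(\theta^\dagger)=0$.

For $k$ large, $0<\lambda\leqslant2/M_k$. Then $T\nu_t<1$ for $t\neq i$, and $T\nu_i\leqslant1+2T_k/M_k\leqslant8L_k/k$. Proposition \ref{P:ent}(i) gives
\[
D_T(\theta^\dagger)\leqslant\frac{8L_k}k\ln(8L_k)=O\Big(\frac{\ln x_k}k\Big)=o(\ln T).
\]
By Proposition \ref{P:ent}(ii), the first diagonal entry of $V_T(\theta^\dagger)$ is at most $2[1+D_T(\theta^\dagger)]T\rho_T^2\leqslant T^{1+o(1)}$. The other diagonal entries are at most $9$. By Hadamard's inequality,
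\begin{equation}\label{E:far}
\ell_T(\theta^\dagger)\geqslant-\big(\tfrac12+o(1)\big)\ln T.
\end{equation}

\emph{All points with $\theta^{(1)}\leqslant1/2$ do worse.} Fix such a $\theta$. Choose an observation with $|A|=M_k$ and $\tau_T^{(1)}A\geqslant0$, and another with $|B|=M_k$ and $\tau_T^{(2)}B\geqslant0$. Let $z_1$ and $z_2$ be the corresponding values of $\psi$. Both observations have $n_t\geqslant\e^{\tau_T'(\xi_t-\theta)}\geqslant c_1:=\e^{-3\sqrt mC_\tau}$. Hence $V_T-\frac{c_1}T(z_1z_1'+z_2z_2')$ is positive semidefinite.

The $m\times2$ matrix $(z_1,z_2)$ differs from $M_k(\pm e_1,\pm(1-\theta^{(1)})e_2)$ by a matrix of norm at most $6\sqrt m$. For $k$ large, both of its singular values are therefore at least $M_k/3$. So $V_T$ has two eigenvalues of size at least $c_1M_k^2/(9T)=T^{1-o(1)}$, and its other eigenvalues are at least $c$. Uniformly over $\theta^{(1)}\leqslant1/2$, we obtain
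\[
\ell_T(\theta)\leqslant-(1-o(1))\ln T.
\]
Comparison with \eqref{E:far} shows that $\hat\theta^{(1)}_{T_k}>1/2$ for $k$ large.
\end{proof}

\begin{proof}[Proof of (ii)]
If Assumption \ref{As:esp}(a) fails at some point, then a.s.\ that point belongs to no $\Theta_T$. By Lemma \ref{L:ball}(i), eventually $\theta_0\in\Theta_T$. Fix such a sample. The set $\Theta_T$ is a nonempty, proper, relatively open subset of the connected set $\Theta$, so it is not closed. Choose $\theta_j\in\Theta_T$ converging to some $\bar\theta\in\Theta\setminus\Theta_T$. Passing to a subsequence, we may assume that the weights $n_t/T$ at $\theta_j$ converge to a probability vector $\nu$.

Then $J_T(\theta_j)\to\sum_t\nu_t\dot\psi_t(\bar\theta)$, which is invertible by hypothesis. There is $v\neq0$ with $v'\psi_t(\bar\theta)\leqslant0$ for all $t$. Since $\sum_t\nu_t\psi_t(\bar\theta)=0$, each product $\nu_tv'\psi_t(\bar\theta)$ vanishes. Hence $V_T(\theta_j)$ converges to a singular matrix. Finally, $D_T\leqslant T\ln T$ by Proposition \ref{P:ent}(i). Therefore $\ell_T(\theta_j)\to\infty$.
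\end{proof}

\begin{proof}[Proof of (iii)]
Let $\xi$ be uniform on $\{-2,2\}$, and let $U$ be independent of $\xi$ with $\P(\ln U>x)=x^{-1/2}$ for $x\geqslant1$. Let $\chi:\R\to[0,1/4]$ be smooth, vanish on $(-\infty,1/2]$ and satisfy $\chi(1)=1/4$. On $\Theta:=[-1,1]$, put
\[
\psi:=\xi-\theta+\chi(\theta)\sin\big(U(\theta-1)\big).
\]
Its mean is $-\theta$ for $\theta\leqslant1/2$ and is below $-1/4$ for $\theta>1/2$, so $\theta_0=0$. The function $\psi$ is bounded and has the sign of $\xi$. Hence Assumptions \ref{As:mm}, \ref{As:esp}(a) and \ref{As:clt} hold, and Lemma \ref{L:var} applies. In particular, $\hat\theta_T$ exists eventually.

For $\theta\leqslant1/2$, $J_T=-1$, so $\ell_T\leqslant-\frac12\ln c$. At $\theta=1$, we have $|\psi_t|\leqslant3$, $n_t\geqslant\e^{-3C_\tau}$ and $\dot\psi_t=U_t/4-1$. Hence
\[
J_T(1)\geqslant\frac{\e^{-3C_\tau}}{4T}\max_tU_t-1,\qquad V_T(1)\leqslant9,\qquad D_T(1)\leqslant T\ln T.
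\]
Since $\P(\max_t\ln U_t\leqslant T^{3/2})\leqslant\e^{-T^{1/4}}$ is summable, eventually $\max_t\ln U_t>T^{3/2}$. Thus $\ell_T(1)\to\infty$ a.s., and eventually $\hat\theta_T>1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{T:trim}: Trimming}
\emph{(i)} By Lemma \ref{L:ball}, eventually $\theta^*_T\in\Bc\subset\Theta_T$ and $D_T(\theta^*_T)=0$. Then $\Theta^K_T=\{\theta\in\Theta_T:D_T\leqslant K\}$. By Lemma \ref{L:rate}, this set shrinks to $\theta_0$, so it eventually lies in $\Bc$. It is nonempty, and it is compact because $D_T$ is continuous on $\Bc$. Existence and consistency follow.

\emph{(ii)} By Lemma \ref{L:loc}, $D_T(\theta_0)=\Op$. By Lemma \ref{L:rate}, the set $\{\theta\in\Theta_T:D_T\leqslant D_T(\theta_0)+K\}$ lies within $O_\P(T^{-1/2})$ of $\theta_0$. So w.p.a.1 it is a compact subset of $\Bc$. It then contains a minimizer $\theta^\circ_T$ of $D_T$ over $\Theta_T$, and $\Theta^K_T$ is also a compact subset of $\Bc$.

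Let $\hat\theta^{\Bc}_T$ maximize $\hat f_T$ over $\Bc$. By Lemma \ref{L:ball}(i), Theorem \ref{T:main}(ii) applies to it. The inequality $\ell_T(\hat\theta^{\Bc}_T)\geqslant\ell_T(\theta^\circ_T)$ and the last expansion of Lemma \ref{L:loc} give $D_T(\hat\theta^{\Bc}_T)\leqslant D_T(\theta^\circ_T)+\op$. Thus, w.p.a.1, $\hat\theta^{\Bc}_T\in\Theta^K_T\subset\Bc$. On that event, every maximizer over $\Theta^K_T$ is a maximizer over $\Bc$, so $\hat\theta^K_T$ satisfies \eqref{E:lin}. Under Assumption \ref{As:esp}, the same argument works with $\hat\theta_T$ and $\Theta$ in place of $\hat\theta^{\Bc}_T$ and $\Bc$.\qed

\subsection{Proof of Theorem \ref{T:shrink}: Shrinkage}
Since $\tau_T$ minimizes $\sum_t\e^{\tau'\psi_t}$, we have $\nabla D_T=-TJ_T'\tau_T$. For $d=m$, put $g_T:=\ln|\det J_T|-\frac12\ln\det V_T$. Then
\begin{equation}\label{E:grad}
\nabla\ell_T=TJ_T'\tau_T+\nabla g_T.
\end{equation}

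\begin{proof}[Core of the proof]
Both $\hat\theta_T$ and $\theta^*_T$ are within $O_\P(T^{-1/2})$ of $\theta_0$, and $\tau_T(\theta^*_T)=0$. By Lemma \ref{L:der} below, $\tau_T(\hat\theta_T)=[-V^{-1}G+\op](\hat\theta_T-\theta^*_T)$. W.p.a.1, $\hat\theta_T$ is interior, so that $\nabla\ell_T(\hat\theta_T)=0$. By \eqref{E:grad} and Lemmas \ref{L:loc} and \ref{L:der}, this condition reads
\[
[\Sigma^{-1}+\op]\,T(\hat\theta_T-\theta^*_T)=\gamma+\op.\qedhere
\]
\end{proof}

\begin{lem}[Gradient of the variance term]\label{L:der}
Under Assumptions \ref{As:mm}, \ref{As:clt} and \ref{As:two} with $d=m$, uniformly on each $\Nc_T(\Lambda)$, $\partial\tau_T/\partial\theta'=-V^{-1}G+\op$ and $\nabla g_T=\gamma+\op$.
\end{lem}

\begin{proof}
Differentiating the tilting equation gives
\[
V_T\frac{\partial\tau_T}{\partial\theta'}=-J_T-\frac1T\sum_tn_t\psi_t\tau_T'\dot\psi_t.
\]
Since $\E b_1^2<\infty$, \eqref{E:max} and Lemma \ref{L:loc} give $|\tau_T|\max_tb_t=\op$. The last average is therefore $\op$, which proves the first claim. Next, uniformly in $t$,
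\[
\partial_j\ln n_t=\psi_t'\partial_j\tau_T+\tau_T'\partial_j\psi_t-e_j'J_T'\tau_T=-\psi_t'V^{-1}Ge_j+(1+|\psi_t|)\,\op.
\]
We insert this into
\[
\partial_jJ_T=\frac1T\sum_tn_t\big[\partial_j\dot\psi_t+\dot\psi_t\,\partial_j\ln n_t\big],\qquad\partial_jV_T=\frac1T\sum_tn_t\big[\partial_j(\psi_t\psi_t')+\psi_t\psi_t'\,\partial_j\ln n_t\big].
\]
By Assumption \ref{As:two}, $|\partial_j\dot\psi_t|$, $|\psi_t||\dot\psi_t|$ and $|\psi_t|^3$ have integrable envelopes on $\Nc$. Also $\max_t|n_t-1|=\op$. By the ULLN, $\partial_jJ_T$ and $\partial_jV_T$ converge to the two expectations in the definition of $\gamma_j$. The second claim follows from $\partial_jg_T=\tr(J_T^{-1}\partial_jJ_T)-\frac12\tr(V_T^{-1}\partial_jV_T)$.
\end{proof}

\subsection{Proof of Theorem \ref{T:tests}: Tests}
Write $\|u\|^2:=u'\Sigma^{-1}u$ and $R:=R(\theta_0)$. Let $\Pi$ be the projection onto $\ker R$ that is orthogonal for this norm. Put $h_T:=\sqrt T(\tilde\theta_T-\theta_0)\cvd N(0,\Sigma)$ and $u_T:=\sqrt T(\check\theta_T-\theta_0)$.

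The constraint set is compact and contains $\theta_0$. So $\check\theta_T$ exists eventually, and $\ell_T(\check\theta_T)\geqslant\ell_T(\theta_0)$. As in the proof of Theorem \ref{T:main}(ii), $u_T=\Op$. Expanding $r(\check\theta_T)=0$ gives $Ru_T=\op$, that is, $u_T=\Pi u_T+\op$. By the implicit function theorem, the constraint set contains w.p.a.1 a point $\theta_0+T^{-1/2}[\Pi h_T+\op]$. Comparing this point with $\check\theta_T$ in \eqref{E:quad} gives $\|u_T-h_T\|^2\leqslant\|\Pi h_T-h_T\|^2+\op$. By the Pythagorean theorem, $u_T=\Pi h_T+\op$. Hence
\[
\|u_T-h_T\|^2=h_T'R'(R\Sigma R')^{-1}Rh_T+\op\cvd\chi^2_q.
\]

Each statistic equals this quantity up to $\op$. For $\mathrm{ALR}_T$, use \eqref{E:quad}. For $\mathrm{Wald}_T$, use $\sqrt Tr(\hat\theta_T)=Rh_T+\op$. If $d=m$, then $Z_T(\check\theta_T)=G(u_T-h_T)$, and Lemma \ref{L:loc} gives $\sqrt T\tau_T(\check\theta_T)=-V^{-1}G(u_T-h_T)+\op$. This settles $\mathrm{ET}_T$. Finally, \eqref{E:grad} and Lemma \ref{L:der} give $T^{-1/2}\nabla\ell_T(\check\theta_T)=-\Sigma^{-1}(u_T-h_T)+\op$, which settles $\mathrm{LM}_T$.\qed

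\section{On the assumptions}\label{A:disc}

Assumptions \ref{As:mm} and \ref{As:clt} are the usual conditions for GMM; see \cite{Han} and \cite[Theorems 2.6 and 3.4]{NM}. We add only that $\psi$ is differentiable on all of $\Theta$ and nondegenerate at $\theta_0$. Without these, \eqref{E:esp} would not be defined.

We now check that Assumption 1 of \cite{HS19} implies our Assumptions \ref{As:mm}--\ref{As:clt}. It includes i.i.d.\ data, $d=m$, compactness, identification, continuous differentiability, $\E\sup_\Theta|\psi_1|^4<\infty$ and $\E\sup_\Theta|\dot\psi_1|^2<\infty$. It also provides, for each $\theta$, a vector $\tau(\theta)$ such that $\E[\e^{\tau(\theta)'\psi_1}\psi_1]=0$ and such that $\E[\e^{\tau(\theta)'\psi_1}\psi_1\psi_1']$ and $\E[\e^{\tau(\theta)'\psi_1}\dot\psi_1]$ are invertible. Since $\tau(\theta_0)=0$, the matrices $G$ and $V$ are invertible.

Only Assumption \ref{As:esp}(a) remains. Suppose that $v'\psi_1(\theta)\leqslant0$ a.s.\ for some $v\neq0$. The population tilting equation then forces $v'\psi_1(\theta)=0$ a.s., which contradicts the invertibility of the tilted second moment.

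The converse implication fails, as the Student example shows. Lastly, Assumption 2 of \cite{HS19} bounds $\psi$ and its first three derivatives near $\theta_0$ by a variable with a finite fourth moment, so it implies our Assumption \ref{As:two}. Thus Theorem \ref{T:tests} also contains Theorem 2 of \cite{HS19}.

\end{document}
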